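\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\p{\partial}
\newcommand\C{\mathbb C}
\newcommand\bt{{\bf t}}
\newcommand\bT{{\bf T}}
\newcommand\bS{{\bf S}}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{When KP solves BKP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a KP tau-function of genus at least four, finite or infinite, solves the BKP hierarchy after halving the odd times if and only if it is a KdV tau-function up to a trivial factor. We also find all linear changes of times that take every tau-function of a Gelfand--Dickey hierarchy to a BKP tau-function.
\end{abstract}

\maketitle

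In this note we determine the scope of Alexandrov's theorem \cite{A}, which says that $\tau(\bt/2)$ solves the BKP hierarchy whenever $\tau$ solves the KdV hierarchy. There are two ways to go beyond it. One can keep the rescaling and ask which other solutions of KP it turns into solutions of BKP. We show that there are {\em none} of genus greater than three. One can also allow an arbitrary linear change of times and include the higher Gelfand--Dickey hierarchies, which were left aside in \cite{A}. For this problem we give the complete list.

A tau-function is a formal power series, and unless it is a polynomial we assume $\tau({\bf 0})\neq0$. Put $\xi(\bt,z)=\sum_{k>0}t_kz^k$ and $[z^{-1}]=\{z^{-k}/k\}_{k>0}$, and let $\xi^o$ and $[z^{-1}]_o$ be their parts with odd $k$. The KP hierarchy is the bilinear identity
\[
\oint_\infty e^{\xi(\bt-\bt',z)}\,\tau(\bt-[z^{-1}])\,\tau(\bt'+[z^{-1}])\,dz=0 .
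\]
Its solutions independent of $t_r,t_{2r},\dots$ form the $r$-th Gelfand--Dickey hierarchy, and $r=2$ is KdV. The BKP hierarchy \cite{DJKM} in the variables $\bT=\{T_1,T_3,\dots\}$ is
\begin{equation}\label{BKP}
\frac1{2\pi i}\oint_\infty e^{\xi^o(\bT-\bT',z)}\,\tau_B(\bT-2[z^{-1}]_o)\,\tau_B(\bT'+2[z^{-1}]_o)\,\frac{dz}{z}=\tau_B(\bT)\,\tau_B(\bT').
\end{equation}
We need two of its consequences \cite{DJKM,Z1}. The first is the Hirota equation
\begin{equation}\label{B1}
P(D)\,\tau_B\cdot\tau_B=0,\qquad P(D)=D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5 .
\end{equation}
The second is the linear problem
\begin{equation}\label{Blin}
\p_{T_3}\Psi=\p_{T_1}^3\Psi+6\,(\p_{T_1}^2\log\tau_B)\,\p_{T_1}\Psi,\qquad \Psi=e^{\xi^o(\bT,z)}\,\frac{\tau_B(\bT-2[z^{-1}]_o)}{\tau_B(\bT)} .
\end{equation}

For a KP tau-function write $F=\log\tau$, $\p_j=\p/\p t_j$ and $F_{jk}=\p_j\p_kF$, and similarly for other derivatives. A finite combination $\sum\kappa_j\p_j$ with $\kappa_j\in\C$ is {\em stationary} if it annihilates all $F_{kl}$. The {\em genus} $g(\tau)$ is the codimension of the space of stationary combinations, that is, the number of independent KP flows of the solution. It is finite only for algebro-geometric solutions \cite{Mu}, and for the theta-functional solution built on a smooth curve it is the genus of the curve. Our main result is

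\begin{theorem}\label{T1}
Let $\tau$ be a KP tau-function with $4\le g(\tau)\le\infty$. The series
\begin{equation}\label{half}
\tau_B(\bT)=\tau(T_1/2,\,t_2,\,T_3/2,\,t_4,\dots),
\end{equation}
with the even times as free parameters, solves the BKP hierarchy if and only if $\tau$ is a KdV tau-function multiplied by the exponential of a linear function of the even times.
\end{theorem}

Some bound on the genus is necessary. The functions
\[
1+\sum_{k>0}kp^{k-1}t_k\quad(p\ne0),\qquad 1+t_2+\tfrac12t_1^2
\]
have genus one and two, and $F_{12}\ne0$ for both. Up to trivial factors they are limits of the KP tau-functions $\sum_i\epsilon_ie^{\xi(\bt,p_i)}$, and their rescalings (\ref{half}) are limits of the BKP tau-functions $\sum_i\epsilon_ie^{\xi^o(\bT,u_i)}$. We do not know whether there is an exception of genus three.

Now consider a linear substitution $\bt=A\bT$ in which each $T_k$ enters finitely many $t_j$. It is encoded by the polynomials $\xi_k(p)$, $k$ odd, defined by
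\[
\xi(A\bT,p)=\sum_k T_k\,\xi_k(p).
\]
For the $r$-th Gelfand--Dickey hierarchy we may assume that $A$ sets $t_r,t_{2r},\dots$ to zero.

\begin{theorem}\label{T2}
Let $r\ge2$ and $A\neq0$. Then $\tau(A\bT)$ solves the BKP hierarchy for every tau-function $\tau$ of the $r$-th Gelfand--Dickey hierarchy if and only if one of the following holds, with $\alpha,\gamma\in\C$ and $\alpha\ne0$:
\begin{enumerate}
\item[(i)] $r=2$ and $2\xi_k(p)=u^k+v^k$, where $u+v=\alpha p$ and $uv=\gamma$;
\item[(ii)] $r=2$ and $2\xi_k(p)=u^k+v^k$, where $u+v=\alpha p$ and $uv=\gamma+\alpha^2p^2/2$;
\item[(iii)] $r=4$ and $\xi_k(p)=(\alpha p)^k/(1+i^k)$;
\item[(iv)] $r=4$ and $\xi_k(p)=(\alpha p^2)^k/2$.
\end{enumerate}
\end{theorem}

The theorem of \cite{A} is case (i) with $\alpha=1$, $\gamma=0$.

\medskip

Let us recall the facts about KP used in the proofs. We write $x=t_1$, $y=t_2$, use a prime or a superscript $(m)$ for derivatives in $x$, and put
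\[
a=F_{11},\qquad b=F_{12},\qquad c=F_{22}.
\]
With $\Delta_z=\exp(-\sum_kz^{-k}\p_k/k)-1$, the hierarchy is equivalent to the differential Fay identity
\begin{equation}\label{Fay}
e^{\Delta_z\Delta_wF}=1+\frac{(\Delta_z-\Delta_w)F_1}{z-w}.
\end{equation}
It expresses every $F_{j_1\dots j_m}$, $m\ge2$, as a universal polynomial in the $F_{1l}^{(n)}$, and the series $F_{1l}(x,0,0,\dots)$ can be prescribed arbitrarily \cite{NZ}. So the polynomial algebra
\[
\cA=\C\big[F_{1l}^{(n)}:\ l\ge1,\ n\ge0\big]
\]
carries commuting derivations $\p_j$, and its points are the KP tau-functions modulo exponentials of affine functions. It is graded by the {\em weight}, in which $F_{j_1\dots j_m}$ has degree $j_1+\dots+j_m$. The symmetry $t_{2k}\mapsto-t_{2k}$ of KP acts on $\cA$, and we call it the {\em reflection}.

Evaluate on the soliton $1+\epsilon e^{\xi(\bt,p)-\xi(\bt,q)}$ to first order in $\epsilon$. This gives the map
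\begin{equation}\label{symb}
F_{j_1\dots j_m}\mapsto\prod_i(p^{j_i}-q^{j_i}),
\end{equation}
which sends the generators of $\cA$ to a basis of $(p-q)^2\C[p,q]$. Hence it identifies this space with $\cA_+/\cA_+^2$, where $\cA_+$ is the ideal of elements of positive weight. Dividing by $(p-q)^2$ and setting $q=p$, we get
\begin{equation}\label{tri}
F_{jk}=\frac{jk}{j+k-1}\,F_{1,j+k-1}+\big(\text{a polynomial in }F_{1l}^{(n)},\ l<j+k-1\big).
\end{equation}
In particular, $a^{(n)}$ and $F_{2k}^{(n)}$, $k\ge1$, are also free generators of $\cA$.

The Taylor coefficients in $\bt$ of $\psi(\bt,z)=e^{\xi(\bt,z)}\tau(\bt-[z^{-1}])$ span a point $W\subset\C(\!(z^{-1})\!)$ of the Sato Grassmannian. The following properties are standard \cite{JM,SW,KL}.
\begin{itemize}
\item $F_n$ is constant if and only if $z^nW\subset W$.
\item Multiplying $W$ by a series $1+O(z^{-1})$ multiplies $\tau$ by the exponential of a linear function.
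\item If $z^M\C[z]\subset W\subset z^{-M}\C[z]$ for some $M$, then $\tau$ is a polynomial.
\item Up to a constant factor, a polynomial tau-function equals a Schur function $s_\lambda$ plus a combination of $s_\mu$ with $\mu\subsetneq\lambda$. We say that it has {\em type} $\lambda$. Its degree in $x$ is $|\lambda|$, and the tau-functions of type $\lambda$ form a cell of dimension $|\lambda|$.
\item The polynomial KdV tau-functions are, up to constant factors, the translates of $s_{\delta_n}$, where $\delta_n=(n,n-1,\dots,1)$. The polynomial $s_{\delta_n}$ depends on exactly the times $t_1,t_3,\dots,t_{2n-1}$.
\end{itemize}

One of the KP equations of weight six is \cite{JM}
\[
\left(D_1^6-20D_1^3D_3-80D_3^2+144D_1D_5-45D_1^2D_2^2\right)\tau\cdot\tau=0 .
\]
Therefore (\ref{half}) satisfies (\ref{B1}) if and only if
\begin{equation}\label{E}
D_1^2D_2^2\,\tau\cdot\tau=0,\qquad\text{that is,}\qquad c''+2ac+4b^2=0 .
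\end{equation}
We shall show that a counterexample to Theorem \ref{T1} has finite genus, and then degenerate it to a family of polynomial solutions of (\ref{E}). We begin with these.

\begin{lemma}\label{Lpoly}
If a polynomial KP tau-function of type $\lambda$ satisfies (\ref{E}) and depends on $y$, then $|\lambda|\le3$.
\end{lemma}

\begin{proof}
Let $\tau$ be any polynomial solution of (\ref{E}), of degree $m\ge1$ in $y$ with leading coefficient $h$.

(a) The coefficient of $y^{2m-2}$ in $D_1^2D_2^2\tau\cdot\tau$ is $-4mh^2(\log h)''$. So $h$ does not depend on $x$.

(b) If $m=2$, write $\tau=h(y^2+\phi y+\chi)$. Then (\ref{E}) reads $\phi''y=\chi''-\phi\phi''+\phi'^2$. So $\phi''=0$ and $\chi''=-\phi'^2$, and $\tau$ has degree at most two in $x$.

For a tau-function $\tau$ of type $\lambda$, let $\tau^\mp$ be the coefficient of the highest power of $z^{-1}$ in $\tau(\bt\mp[z^{-1}])$. Hirota equations are homogeneous in $\tau$ and translation invariant, so $\tau^\mp$ are again KP tau-functions satisfying (\ref{E}). By the Pieri rule, the type of $\tau^-$ is $\lambda$ without its first column, and the type of $\tau^+$ is $\lambda$ without its first row. The top weight part $s_\lambda$ of $\tau$ also satisfies (\ref{E}).

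We claim that $\lambda$ is one of $(2)$, $(1,1)$, $\delta_n$ with $n\geq 0$. A smallest counterexample lands in this list when we delete its first row, and also when we delete its first column. If one of the results is empty, then $\lambda$ or its transpose is $(3)$. If both are nonempty staircases, then $\lambda$ is a staircase. If one is $(2)$ or $(1,1)$, then $\lambda$ or its transpose is $(3)$, $(2,2)$, $(3,1)$, $(3,2)$ or $(3,1,1)$. Transposition acts as the reflection, which preserves (\ref{E}). At $t_3=t_4=\dots=0$ we have
\begin{gather*}
s_{3}=\frac{x^3}6+xy,\qquad s_{32}=\frac{x^5}{24}+\frac{x^3y}6+\frac{xy^2}2,\qquad s_{311}=\frac{x^5}{20}-xy^2,\\
s_{22}=\frac{x^4}{12}+y^2,\qquad s_{31}=\frac{x^4}8+\frac{x^2y}2-\frac{y^2}2 .
\end{gather*}
The first three violate (a) and the last two violate (b). This proves the claim.

It remains to show, by induction on $n\ge3$, that $\tau$ of type $\delta_n$ does not depend on $y$. Suppose $m\ge1$. The leading coefficient $h$ is a polynomial tau-function independent of $x$, hence a constant. Moreover, $\tau^-$ does not depend on $y$. For $n\ge4$ this is the induction hypothesis. For $n=3$ the terms containing $y$ have weight at most five, so $m\le2$, and $m=1$ by (b). Then $\p_2\tau=h$, so the coefficient $\tau^-$ of $z^{-3}$ is free of $y$.

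The linear problem for the second KP flow is $(D_1^2+2zD_1-D_2)\,\tau(\bt-[z^{-1}])\cdot\tau(\bt)=0$. Its top coefficient in $z^{-1}$ is $(D_1^2-D_2)\,\tau^-\cdot\tau=0$, and the coefficient of $y^m$ in this equation is $h\,(\tau^-)''=0$. But $\tau^-$ has degree $n(n-1)/2\ge3$ in $x$, a contradiction.
\end{proof}

Given $\tau$, let $K$ be the subfield of the fraction field of $\C[\![\bt]\!]$ generated by the image of $\cA$.

\begin{lemma}\label{Lcone}
Let a KP tau-function satisfy (\ref{E}), and let $K$ have finite transcendence degree over $\C$. Then $g(\tau)$ is finite. If $g(\tau)\ge4$, then $\p_2-\kappa\p_1$ is stationary for some $\kappa\in\C$.
\end{lemma}

\begin{proof}
Let $G$ be the set of $n$ such that the derivation $\p_n$ of $K$ is not a $K$-linear combination of $\p_1,\dots,\p_{n-1}$. Then $|G|\le\operatorname{tr.deg}K$. For $n\notin G$ we have $\p_n=\sum_{i\in G,\,i<n}\kappa_i\p_i$ on $K$. Commuting this with $\p_k$ gives $\p_k\kappa_i=0$ for all $k$, so $\kappa_i\in\C$. Thus $g(\tau)=|G|$, and
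\begin{equation}\label{stat}
F_{nk}-\sum_{i<n}\kappa_iF_{ik}\in\C\qquad(n\notin G,\ k\ge1).
\end{equation}

Let $I\subset\cA$ be the ideal of relations satisfied by $\tau$, and let $I_0$ be spanned by the top weight parts of its elements. Then $I_0$ is an ideal stable under all $\p_j$. It contains $c''+2ac+4b^2$ and, by (\ref{stat}), all $F_{nk}$ with $n\notin G$.

Under (\ref{symb}), the elements $F_{nk}^{(m)}$ with a fixed $n$ span $(p^n-q^n)(p-q)\C[p,q]$. For two consecutive $n\notin G$ the polynomials $(p^n-q^n)/(p-q)$ vanish together only at the origin. So these spans add up to a subspace of finite codimension in $\cA_+/\cA_+^2$, and $\cA/I_0$ is finitely generated. The subspaces of weight at most $w$ in $\cA/I_0$ and in $\cA/I$ have equal dimensions. Comparing their growth in $w$, we see that the variety $V$ of $I_0$ satisfies
\[
\dim V\ge\operatorname{tr.deg}K\ge g(\tau).
\]

A point of $V$ is a solution of (\ref{E}) with $z^nW\subset W$ for all $n\notin G$, and so for all $n\ge M$ with some $M$. The $\C[z]$-module $U=\C[z]W$ satisfies $z^MU\subset W\subset U$. The degrees of its nonzero elements are therefore bounded below, and $U=f\,\C[z]$ for an element $f$ of least degree. Dividing $W$ by the series $1+O(z^{-1})$ contained in $f$, we represent our point by a polynomial tau-function. This polynomial does not depend on $t_n$ for $n\notin G$.

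By Lemma \ref{Lpoly}, it either lies in one of finitely many cells of dimension at most three, or is a translate of $s_{\delta_m}$. The translates form an $m$-dimensional family, and in this case $1,3,\dots,2m-1\in G$. Hence
\[
|G|\le\dim V\le\max\big(3,\ \#\{n\in G: n\text{ odd}\}\big).
\]
If $|G|\ge4$, then $G$ consists of odd numbers, and in particular $2\notin G$.
\end{proof}

The next lemma handles the degenerate cases. Let $\cC$ be the field of those fractions of series in $\bt$ that do not depend on $x$. Any other fraction is transcendental over $\cC$.

\begin{lemma}\label{Lone}
Let a KP tau-function satisfy $a'\ne0$, $\p_2a=\ell a'$ and $a''+6a^2=\kappa a+\kappa_0$, where $\ell,\kappa\in\cC$ and $\kappa_0\in\C$. Then $g(\tau)=1$.
\end{lemma}

\begin{proof}
We have $a'^2=-4a^3+\kappa a^2+2\kappa_0a+\kappa_1$ with $\kappa_1\in\cC$. So $R=\cC[a]\oplus a'\cC[a]$ is a ring, stable under $\p_1$ and $\p_2$. Give $a$ degree $1$ and $a'$ degree $3/2$. If $\phi\in R$ has degree $s>0$, then $\phi'$ has degree $s+1/2$, and $\phi''=-2s(2s+1)a\phi$ up to lower terms. Hence $L=\p_1^2+12a-\kappa$ raises the degree by exactly one unless $s=3/2$. Also $La'=0$.

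We show by induction that $\p_ja=\lambda_ja'$, and so $F_{1j}=\lambda_ja+\mu_j$, with $\lambda_j,\mu_j\in\cC$. Differentiating (\ref{tri}) for $F_{2,j-1}$ in $x$, we express $\p_ja=F_{1j}'$ through $\p_2F_{1,j-1}$ and the earlier $F_{1l}^{(n)}$. So $\p_ja\in R$. Since $L\,\p_ja=(\p_j\kappa)a$ has degree at most one, $\p_ja=\lambda_ja'+\nu$ with $\nu\in\cC$ and $\nu(12a-\kappa)=(\p_j\kappa)a$. Then $\nu\kappa=0$ and $12\nu=\p_j\kappa$, which gives $\nu=0$.

It follows that all $F_{jk}$ lie in $R$, and
\[
F_{jk}'=\p_kF_{1j}=\lambda_j\lambda_ka'+(\p_k\lambda_j)a+\p_k\mu_j .
\]
So $F_{jk}$ has degree at most one, $F_{jk}'\in\cC a'$, and $\p_k\lambda_j=\p_k\mu_j=0$. Thus $\lambda_j,\mu_j\in\C$. The combination $\p_j-\lambda_j\p_1$ annihilates every $F_{1k}$ and is therefore stationary.
\end{proof}

We also need the leading terms of the higher BKP equations. Let $\Delta_z^o$ be $\Delta_z$ with the even $k$ omitted, and put $\varphi=2z+\Delta^o_zF_1$. For the function (\ref{half}), the linear problem (\ref{Blin}) says that the series
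\begin{equation}\label{EN}
\varphi''+3\varphi\varphi'+\varphi^3+6a\varphi-8z^3-4\Delta_z^oF_3=\sum_NE_Nz^{-N}
\end{equation}
vanishes. Here $E_N\in\cA$ has weight $N+3$ and is invariant under the reflection. We regard it as a polynomial in $a^{(n)}$ and $F_{2k}^{(n)}$.

\begin{lemma}\label{LEN}
For odd $N\ge3$, the part of $E_N$ without $x$-derivatives is
\begin{equation}\label{EN0}
-\frac{3\,aF_{2,N-1}}{N-1}-3\sum_{\substack{k+l=N-1\\ k,l\ \mathrm{odd}}}\frac{F_{2k}F_{2l}}{kl}-\frac32\sum_{\substack{k+l=N-1\\ k,l\ \mathrm{even}}}\frac{F_{2k}F_{2l}}{kl}+(\text{cubic and higher terms}).
\end{equation}
\end{lemma}

\begin{proof}
This part is the value of $E_N$ on solutions with quadratic $F$. For them, expansion of (\ref{Fay}) in $w^{-1}$ shows that $f=z-\sum_kF_{1k}z^{-k}/k$ satisfies
\[
f^2+2a=z^2+\Gamma,\quad \Gamma=-\sum_k\frac{F_{2k}}{k}z^{-k},\qquad f^3+3af+\frac32b=z^3-\sum_k\frac{F_{3k}}kz^{-k}.
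\]
Split $f=f_o+f_e$ and $\Gamma=\Gamma_o+\Gamma_e$ into parts odd and even in $z$. Then $\varphi=z+f_o$ and $\Delta_z^oF_3=f_o^3+3f_of_e^2+3af_o-z^3$. So (\ref{EN}) equals
\[
-3\left[(f_o-z)(f_o^2-z^2+2a)+4f_of_e^2\right].
\]
We have $f_o^2-z^2+2a=\Gamma_e-f_e^2$. Up to quadratic terms, $f_o-z=(\Gamma_e-2a)/(2z)$ and $f_e=\Gamma_o/(2z)$. Hence the series equals $-3(\Gamma_e^2-2a\Gamma_e+2\Gamma_o^2)/(2z)$ up to cubic terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The ``if'' part is \cite{A}. Suppose that (\ref{half}) solves BKP and $g(\tau)\ge4$.

First, $a'\ne0$. Otherwise $F$ is a polynomial in $x$, and by (\ref{Fay}) both $\Delta_z\Delta_wF$ and its exponential are polynomials in $x$. Then $\Delta_z\Delta_wF_1=0$, so all $F_{1l}$ are constant and $g(\tau)=0$.

\smallskip
{\em Step 1: a consequence of (\ref{E}).} Put $d=\p_2c$ and $e=\p_3c$, and recall that $\p_2a=b'$ and $\p_2b=c'$. The KP equation $4F_{13}=a''+6a^2+3c$ gives
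\begin{equation}\label{flows}
4\p_3a=a'''+12aa'+3c',\qquad 4\p_3b=b'''+12ab'+3d,\qquad e'=Q+\tfrac34\p_2d,
\end{equation}
where $Q=\frac14c''''+3b'^2+3ac''$. Let $H=\p_1^2+2a$. Applying $\p_2$, $\p_2^2$ and $\p_3$ to (\ref{E}), we get
\begin{align}
Hd+2b'c+8bc'&=0,\label{Ey}\\
H\p_2d+4b'd+8bd'+2cc''+8c'^2&=0,\label{Eyy}\\
He+2c\,\p_3a+8b\,\p_3b&=0.\label{Et}
\end{align}
Differentiate (\ref{Et}) in $x$, subtract $3/4$ of (\ref{Eyy}) and use (\ref{flows}):
\[
2a'e+3b'd-\tfrac92c'^2+HQ+\left(\tfrac12a'''c+6aa'c+2bb'''+24abb'\right)'=0 .
\]
By (\ref{E}), $Q=-(\frac12a''+5a^2)c-a'c'+b'^2-2bb''-10ab^2$. Substituting this, and eliminating $c''$ and $c'''$ by (\ref{E}) once more, we obtain
\begin{equation}\label{R}
2a'e=\tfrac32a'''c'+14aa'c'+\tfrac92c'^2+2a'^2c+8a'bb'-6ab'^2-3b'd .
\end{equation}

\smallskip
{\em Step 2: if $c'=0$, then $\tau$ is as stated.} Now $c,d,e\in\cC$, and (\ref{E}) reads $ac=-2b^2$. Suppose $c\ne0$. Then $a=-2b^2/c$, so $b'\neq0$. Also $b'=\p_2a=2b^2d/c^2$, because $\p_2b=c'=0$. Dividing (\ref{R}) by $b'$, we find
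\[
-8be/c=24b^4d/c^3-3d .
\]
Since $b$ is transcendental over $\cC$, this forces $d=0$ and $b'=0$, a contradiction. So $b=c=0$.

Then $\p_2F_{1l}=\p_lb=0$ for all $l$. Hence $\p_2$ is stationary, and all $\gamma_k=F_{2k}$ are constants. Suppose they are not all zero. Let $k$ be the least even and $l$ the least odd index of a nonzero $\gamma$, with the value $\infty$ if there is none. Put $N=1+\min(k,2l)$.

By \cite{A}, $E_N$ vanishes on KdV solutions, and for these $a(x)$ is arbitrary. So every monomial of $E_N$ contains some $F_{2j}^{(n)}$. By reflection invariance, it contains either one with even $j$ or at least two with odd $j$. The weight of $E_N$ is $\min(k+4,2l+4)$, so the only monomials that can be nonzero on our solution are $F_{2,N+1}$, $aF_{2,N-1}$ and, if $N-1=2l$, also $F_{2l}^2$. By (\ref{EN0}), the first is absent, and $E_N=0$ becomes
\[
\frac{\gamma_{N-1}}{N-1}\,a+\frac{\gamma_l^2}{l^2}=0,
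\]
where the second term is present only if $N-1=2l$. As $a$ is not constant, both terms vanish. This contradicts the choice of $N$.

Thus $F_2$ is constant and $z^2W\subset W$. So $F_{n}$ is constant for all even $n$, which is the assertion. It remains to exclude the case $c'\ne0$, which we assume from now on.

\smallskip
{\em Step 3: $(b/a)'\ne0$.} Suppose $b=\ell a$ with $\ell\in\cC$. Then $\p_2a=\ell a'$ and $c'=\p_2b=\ell_ya+\ell^2a'$, where the subscript denotes $\p_2$. In particular $\ell\ne0$. The operator $\mathcal D=\p_2-\ell\p_1$ commutes with $\p_1$, and $\mathcal Da=0$, $\mathcal Db=\ell_ya$. By (\ref{flows}), $\mathcal Dc=\theta a$ with $\theta=\frac43\p_3\ell$. Applying $\mathcal D$ to (\ref{E}) and to the formula for $c'$, we get
\[
\theta(a''+2a^2)+8\ell\ell_ya^2=0,\qquad (\theta-2\ell\ell_y)\,a'=\ell_{yy}\,a .
\]
If $\theta=0$, then $\ell_y=0$, so $c-\ell^2a\in\cC$, and (\ref{E}) gives $a''+6a^2\in\cC a$. If $\theta\ne0$, then $a''\in\cC a^2$, which rules out $a'\in\cC a$. So $\theta=2\ell\ell_y$ and $a''+6a^2=0$. In both cases $g(\tau)=1$ by Lemma \ref{Lone}, a contradiction.

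\smallskip
{\em Step 4: $K$ has finite transcendence degree.} Consider the field
\[
K_0=\C\big(a,a',\dots,a^{(4)},\ b,b',\dots,b^{(5)},\ c,c',d,d'\big).
\]
Equations (\ref{E}) and (\ref{Ey}) express $c''$ and $d''$ through $a,b,b',c,c',d$. By (\ref{R}), $e$ equals $3a'''c'/(4a')$ plus a rational function of $a,a',b,b',c,c',d$. Substitute this into (\ref{Et}). Since $c'\ne0$, we obtain $a^{(5)}$ as a rational function of $a,\dots,a^{(4)}$, $b,\dots,b'''$, $c,c',d,d'$, with only $a'$ and $c'$ in the denominator.

The last equation in (\ref{flows}) now shows that $\p_2d$ and $\p_2d'$ lie in $K_0$. Applying $\p_2$ to the formula for $a^{(5)}$, we find $b^{(6)}\in K_0$. So $K_0$ is stable under $\p_1$, and then under $\p_2$. It is stable under $\p_3$ by (\ref{flows}) and $\p_3d=\p_2e$. The algebraic closure $K_1$ of $K_0$ in $K$ is therefore also stable under $\p_1,\p_2,\p_3$.

Suppose $K_1\ne K$, and let $n\geq3$ be the least index with $F_{2n}\notin K_1$. By (\ref{tri}), $F_{1n}\in K_1$, so $F_{2n}'=\p_2F_{1n}\in K_1$. By (\ref{tri}) and a count of weights, $F_{3n}$ is a nonzero multiple of $F_{2,n+1}$ plus a multiple of $F_{2n}'$ plus an element of $K_1$. Since $F_{3n}'=\p_3F_{1n}\in K_1$, we also have $F_{2,n+1}'\in K_1$.

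For odd $N\ge5$, weight, reflection invariance and (\ref{EN0}) give
\[
E_N=\mathrm{const}\cdot F_{2,N-1}''-\frac{3\,aF_{2,N-1}}{N-1}-\frac{6\,bF_{2,N-2}}{N-2}+\big(\text{a polynomial in }a^{(m)},\ F_{2k}^{(m)},\ k\le N-3\big).
\]
If $n$ is even, $E_{n+1}=0$ gives $aF_{2n}\in K_1$, which is impossible. If $n$ is odd, $E_{n+2}=0$ gives
\[
\frac{F_{2,n+1}}{n+1}+\frac{2}{n}\,\frac ba\,F_{2n}\in K_1 .
\]
Differentiating in $x$, we get $(b/a)'F_{2n}\in K_1$, which is impossible by Step 3. Hence $K=K_1$ is algebraic over $K_0$.

\smallskip
{\em Step 5.} By Lemma \ref{Lcone}, some $\p_2-\kappa\p_1$ is stationary. So $b-\kappa a$ and $c-\kappa b$ are constants, and $\kappa\ne0$ because $c'\ne0$. Equation (\ref{E}) then says that $a''+6a^2$ is an affine function of $a$ with constant coefficients. By Lemma \ref{Lone}, $g(\tau)=1$. This contradiction finishes the proof.
\end{proof}

The second theorem is proved by comparing solitons. Both hierarchies have solutions of the form
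\begin{equation}\label{sol}
\sum_{J\subset\{1,\dots,n\}}\ \prod_{j\in J}\epsilon_je^{\eta^{j}}\prod_{j<l\in J}C_{jl},
\end{equation}
see \cite{DJKM,JM}. For the $r$-th Gelfand--Dickey hierarchy, with $\omega$ a primitive $r$-th root of unity, one can take
\[
\eta^j=\xi(\bt,p_j)-\xi(\bt,\omega p_j),\qquad C_{jl}=C(p_j/p_l),\qquad C(w)=\frac{\omega(w-1)^2}{(w-\omega)(\omega w-1)} .
\]
For BKP one takes $\eta^j=\xi^o(\bT,u_j)+\xi^o(\bT,v_j)$. For two such solitons, with $\sigma=u+v$, $\rho=uv$ and $\tilde\sigma=\tilde u+\tilde v$, $\tilde\rho=\tilde u\tilde v$, the coefficient $C_{jl}$ is $N_-/N_+$, where
\[
N_\pm=(u\pm\tilde u)(u\pm\tilde v)(v\pm\tilde u)(v\pm\tilde v)=(\rho-\tilde\rho)^2+\sigma^2\tilde\rho+\tilde\sigma^2\rho\pm\sigma\tilde\sigma(\rho+\tilde\rho).
\]

\begin{proof}[Proof of Theorem \ref{T2}]
{\em Necessity.} After the substitution, the soliton exponent becomes $\eta=\sum_k\eta_k(p)T_k$ with $\eta_k(p)=\xi_k(p)-\xi_k(\omega p)$. The $\eta_k$ determine the $\xi_k$, so they are not all zero. A BKP tau-function independent of $T_1$ is the exponential of an affine function, and therefore $\sigma:=\eta_1\neq0$. For $\tau_B=1+\epsilon e^\eta$, the first order of (\ref{Blin}) in $\epsilon$ gives
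\[
\exp\Big(-2\sum_k\frac{\eta_k}{k}z^{-k}\Big)=\frac{z^2-\sigma z+\rho}{z^2+\sigma z+\rho},\qquad \rho=\frac{\eta_1^3-\eta_3}{3\eta_1}.
\]
So $\eta_k=u^k+v^k$ with $u+v=\sigma(p)$ and $uv=\rho(p)$. The function $\rho$ is a polynomial, since at a pole of $\rho$ the polynomial $\eta_k=k\sigma(-\rho)^{(k-1)/2}+\dots$ would have a pole for large $k$. Write $\sigma=p\,h(p)$.

If each $D_k$ in (\ref{B1}) is replaced by $\sum_{j=1}^4x_j^k$, then $P$ becomes $45\prod_{j<l}(x_j+x_l)$. Indeed, it is symmetric of degree six and vanishes for $x_1=-x_2$, and the constant is found at $(1,1,1,0)$. Hence for two solitons (\ref{B1}) requires $C(p/\tilde p)N_+=N_-$, or
\begin{equation}\label{two}
-(1-\omega)^2\left[(\rho-\tilde\rho)^2+\sigma^2\tilde\rho+\tilde\sigma^2\rho\right]=h\tilde h\,(\rho+\tilde\rho)\left[2\omega(p^2+\tilde p^2)-(1+\omega)^2p\tilde p\right],
\end{equation}
where a tilde means evaluation at $\tilde p$.

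Suppose $\rho\ne0$. Put $d_1=\deg\sigma\ge1$ and $d_2=\deg\rho$, and compare the leading terms in $p$. The right side of (\ref{two}) has degree $d_1+d_2+1$, and its leading coefficient is proportional to $\tilde h$.
\begin{itemize}
\item If $d_2=0$, then $2d_1=d_1+1$. So $\sigma=\alpha p$, and the coefficient of $p\tilde p$ gives $\omega=-1$. This is (i).
\item If $d_1=d_2$, the left side has too small a degree.
\item If $d_1>d_2\ge1$, the leading coefficient on the left is proportional to $\tilde\rho$. So $h$ is proportional to $\rho$. Taking for $\tilde p$ a root of $\rho$, we get $\rho^2=0$, a contradiction.
\item If $d_2>d_1$, the leading coefficient on the left is constant. So $\sigma=\alpha p$ and $\rho=\beta p^2+\beta_1p+\gamma$. The coefficients of $p^3\tilde p$, $p^4$ and $p^3$ give $\omega=-1$, $\beta=\alpha^2/2$ and $\beta_1=0$. This is (ii).
\end{itemize}

Now let $\rho=0$, so that $\eta_k=\sigma^k$ and (\ref{two}) is empty. For three solitons, the coefficient of $\epsilon_1\epsilon_2\epsilon_3$ in (\ref{B1}) gives
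\[
S_{12}S_{13}S_{23}-S_{12}+S_{13}-S_{23}=0,\qquad S_{jl}=C_{jl}\,\frac{\sigma(p_j)+\sigma(p_l)}{\sigma(p_j)-\sigma(p_l)} .
\]
Scale all $p_j$ to infinity. Then $S_{jl}$ tends to $S(p_j/p_l)$, where $S(w)=C(w)(w^{d_1}+1)/(w^{d_1}-1)$. The relation says that the rational function $(1+S)/(1-S)$ is multiplicative. It is therefore $w^m$, and $m\ge1$ because $S(\infty)=1$. Thus
\[
\frac{(1-w^{-1})^2}{(1-\omega w^{-1})(1-\omega^{-1}w^{-1})}=\frac{(1-w^{-d_1})(1-w^{-m})}{(1+w^{-d_1})(1+w^{-m})} .
\]
Compare the coefficients of $w^{-1}$ and $w^{-2}$ in the logarithms. The first shows that $2-\omega-\omega^{-1}$ is twice the number of ones among $d_1,m$. So either $r=2$ and $d_1=m=1$, which is (i) with $\gamma=0$, or $r=4$. In the latter case the second coefficient gives $\{d_1,m\}=\{1,2\}$. Then $\sigma=\alpha_1p+\alpha_2p^2$, and the identity $\sum_{j=0}^3\eta_3(i^jp)=0$ gives $\alpha_1\alpha_2=0$. Solving $\xi_k(p)-\xi_k(ip)=\sigma^k$, we obtain (iii) and (iv).

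\smallskip
{\em Sufficiency for $r=2$.} In cases (i) and (ii) we have, respectively,
\[
N_\pm=\alpha^2\gamma\,(p\pm\tilde p)^2,\qquad N_\pm=\alpha^2\left(\gamma+\tfrac14\alpha^2(p^2+\tilde p^2)\right)(p\pm\tilde p)^2 .
\]
So for $\gamma\ne0$ and generic $p_j$, the KdV solution (\ref{sol}) becomes a BKP solution (\ref{sol}). For a KdV tau-function, each BKP Hirota equation for $\tau(A\bT)$, divided by $\tau^2$, is a universal polynomial in $a,a',a'',\dots$. The values of $a,\dots,a^{(n-1)}$ at $\bt={\bf 0}$ on $n$-soliton solutions fill an open set, because their Jacobian in the $\epsilon_j$ at zero is $\det\big((2p_j)^{l+2}\big)\ne0$. So these polynomials vanish identically. The case $\gamma=0$ follows by continuity.

\smallskip
{\em Sufficiency for $r=4$.} We use the Wronskian form of the Fay identity \cite{NZ},
\begin{equation}\label{Wr}
\det_{0\le j,k<m}\p_1^j\psi(\bt,z_k)=\prod_{k<l}(z_l-z_k)\cdot\tau(\bt)^{m-1}\,e^{\sum_k\xi(\bt,z_k)}\,\tau\Big(\bt-\sum_k[z_k^{-1}]\Big).
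\end{equation}
Put $z_k=i^kz$ and $t_{4n}=t'_{4n}=0$. The space $W$ is a free $\C[z^4]$-module with basis $\p_1^j\psi({\bf 0},z)$, $0\le j\le3$. The shift $\sum_{k=0}^3[z_k^{-1}]$ involves only the times $t_{4n}$, so by (\ref{Wr}) the determinant of this basis at $z_0,\dots,z_3$ is a constant times $z^6$. Hence the determinant of any four elements of $W$ at these points lies in $z^6\C[z^4]$.

Apply this, coefficient by coefficient, to $\psi(\bt,z)$, $\p_1\psi(\bt,z)$, $\psi(\bt',z)$, $\p_1\psi(\bt',z)$. Let
\[
U_{kl}=e^{\xi(\bt,z_k)+\xi(\bt,z_l)}\,\tau(\bt-[z_k^{-1}]-[z_l^{-1}]),
\]
and let $\tilde U_{kl}$ be the same expression at $\bt'$. By the Laplace expansion and (\ref{Wr}) with $m=2$, the determinant equals
\[
2iz^2\,\tau(\bt)\tau(\bt')\left[U_{01}\tilde U_{23}+U_{12}\tilde U_{30}+U_{23}\tilde U_{01}+U_{30}\tilde U_{12}-2U_{02}\tilde U_{13}-2U_{13}\tilde U_{02}\right].
\]
So the bracket has no constant term in $z$. The map $z\mapsto iz$ permutes its first four terms cyclically and exchanges the last two. Therefore $U_{01}\tilde U_{23}$ and $U_{02}\tilde U_{13}$ have equal constant terms. In the variables $T_k=(1+i^k)t_k$ and $S_k=2t_{2k}$, $k$ odd, this reads
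\begin{multline*}
\oint_\infty e^{\xi^o(\bT-\bT',z)}\,\tau(\bT-2[z^{-1}]_o,\bS)\,\tau(\bT'+2[z^{-1}]_o,\bS')\,\frac{dz}z\\
=\oint_\infty e^{\xi^o(\bS-\bS',z)}\,\tau(\bT,\bS-2[z^{-1}]_o)\,\tau(\bT',\bS'+2[z^{-1}]_o)\,\frac{dz}z .
\end{multline*}
At $\bS=\bS'={\bf 0}$ this is (\ref{BKP}) in $\bT$, and at $\bT=\bT'={\bf 0}$ it is (\ref{BKP}) in $\bS$. The symmetry $T_k\mapsto\alpha^kT_k$ of BKP then gives (iii) and (iv).
\end{proof}

Let us compare these results with earlier work. The theorem of \cite{A} was reproved in \cite{YZ} and, for polynomial tau-functions, in \cite{L}. Its effect on affine coordinates was described in \cite{WY}. Recently Zabrodin \cite{Z2} found a difference analogue, relating the Toda chain to the large BKP hierarchy. These papers concern the passage from KdV or its analogue to BKP, and we know of no earlier converse. Theorem \ref{T1} may be viewed as a counterpart, for one fixed identification of flows, of Shokurov's description of the Prym varieties that are Jacobians \cite{Sh}.

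Several entries of Theorem \ref{T2} have precedents. For $\gamma=0$ in (ii) one has $u^4=v^4$, and this is the relation between KdV and the 4-reduction of BKP noted in \cite{JMred}. In \cite{Z2} the KdV solitons are obtained from BKP solitons with $uv=\varepsilon$ in the limit $\varepsilon\to0$. Family (i) keeps this parameter finite and absorbs it into a triangular change of times. Cases (iii) and (iv) express the isomorphism $A_3\cong D_3$ together with the realization of the hierarchies of type $D$ inside the two-component BKP hierarchy \cite{JMred,LWZ}. The contribution of Theorem \ref{T2} is the full list. It shows that Alexandrov's substitution and the one coming from \cite{JMred} deform in one-parameter families, that KdV admits no others, and that no linear change of times works for $r\ne2,4$.

\end{document}
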